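\documentclass[10pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}
\setlist[description]{style=multiline,leftmargin=3cm}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\TA}{\mathrm{T}^{(A)}}
\newcommand{\PA}{\mathcal{P}^{(A)}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Mod}{\mathsf{Mod}}
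\newcommand{\Geom}{\mathsf{Geom}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\DBnd}{\mathsf{DBnd}_{\mathsf{lnr}}}

\title{The slices and the differential bundles\\
of operadic affine schemes, via their points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The affine schemes over an operad $\P$, that is, the formal duals of $\P$-algebras, form a tangent category. Lanfranchi proved that its slice over a scheme $A$ is the tangent category of affine schemes over the enveloping operad $\PA$, and that the differential bundles over $A$ form a tangent category equivalent to the opposite of the category of $A$-modules. We give short proofs of both theorems, for every operad over every commutative ring, by evaluating the definitions on points. The first theorem reduces to the fact that adjoining constants commutes with extension of scalars. For the second, a module $M$ gives the bundle whose points are the linear maps $f$ out of $M$, with lift $f\mapsto\e f$, and the axioms show directly that every differential bundle has this form. No earlier classification or characterization of differential bundles or differential objects is used.
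\end{abstract}

\tableofcontents

\section{Introduction}
In~\cite{CL}, Cruttwell and Lemay studied affine schemes as a tangent category, in the sense of Rosick\'y~\cite{Ros} and of Cockett and Cruttwell~\cite{CC14}. Every tangent category has a notion of differential bundle~\cite{CC18}, which for smooth manifolds gives back vector bundles~\cite{Mac}. For affine schemes, they found that it gives modules.

Ikonicoff, Lanfranchi and Lemay~\cite{ILL} replaced commutative algebras with the algebras of an arbitrary operad $\P$. They constructed a tangent structure on $\Alg_\P^\op$, which defines the \textbf{geometric tangent category} $\Geom(\P)$. For a $\P$-algebra $A$, Lanfranchi~\cite{Lan} then established two equivalences of tangent categories:
\begin{align*}
&\Geom(\PA)\simeq\Geom(\P)/A&&\DBnd(\P;A)\simeq\Mod_A^\op
\end{align*}
Here $\PA$ is the enveloping operad of $A$, and $\DBnd(\P;A)$ consists of the differential bundles over $A$ and their linear morphisms. The first equivalence, together with its naturality in $(\P;A)$, is \cite[Proposition~4.4 and Theorem~4.5]{Lan}. The second is \cite[Theorem~4.8]{Lan}. Our aim is to prove these same statements more simply.

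Lanfranchi obtains the first equivalence by making slicing functorial on a category of tangent pairs and showing that it is a right adjoint. This yields a comparison morphism, which he proves to be strong by checking that three squares are pushouts. The second equivalence is deduced from the first and from two further theorems: differential bundles are the differential objects of the slice~\cite[Proposition~5.12]{CC18}, and the differential objects of $\Geom(\P)$ are the $\P(1)$-modules~\cite[Theorem~4.6.8]{ILL}. The latter rests in turn on MacAdam's characterization of differential bundles~\cite{Mac}.

A shorter route to classifications of this kind is due to Ching~\cite{Chi}, who discusses operads in his Example~27. By constructing limits of differential bundles, he shows that a differential bundle $E\to A$ in any tangent category is isomorphic to $A\times_{\T A}\T E\times_EA$. In each example one must then identify this limit and determine the linear morphisms.

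Our proofs use none of these results, and they involve no K\"ahler differentials and no computation of a pushout of algebras. We describe a scheme $E$ by its sets of points $E(X)$, so that the tangent bundle is given by $(\T E)(X)=E(X[\e])$. The same formula holds in the slice, and the first equivalence follows at once. For the second, the Yoneda lemma writes the lift of a differential bundle $E$ in terms of a single map $D\colon E\to E$. Universality of the lift then shows that $E$ has the universal property of the free algebra on the image of $D$. In particular, the second equivalence no longer depends on the first.

Several ingredients come from earlier work. Computing tangent bundles on points is classical in algebraic geometry~\cite{DG}, and Leung~\cite{Leu} and Garner~\cite{Gar} explained the role of Weil algebras in tangent categories. Taking the image of $D$ as the module of a bundle is the construction of~\cite{CL}, used for differential objects in~\cite{ILL}. Our use of universality in Proposition~\ref{prop:essential} is the pointwise form of the observation behind the characterizations in~\cite{Mac,Chi}. Finally, Lemma~\ref{lem:transport} is a version of \cite[Lemma~2.12]{Lan}, for which we give a direct proof.

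\subsection{Outline}
Section~\ref{sec:points} describes $\Geom(\P)$ on points and gives a criterion for a functor to be a strong tangent morphism. Section~\ref{sec:slice} extends the description to slices. The two theorems are proved in Sections~\ref{sec:enveloping} and~\ref{sec:bundles}, which can be read in either order. Section~\ref{sec:conclusion} contains a summary and two questions.

\subsection{Background}
We use the Yoneda lemma, the basic language of operads, their algebras and modules~\cite{LV,BM}, and that of tangent categories~\cite{CC14}. From the theory of tangent categories we need only the definitions of the structures that occur in the two statements. Each is recalled where it is first used.

\subsection{Notation and naming conventions}
Throughout, $R$ is a commutative unital ring, $\otimes$ means $\otimes_R$, and operads are symmetric operads in $R$-modules, with no restriction on arities. Composition is written from right to left. We call an arrow in a category of algebras a \textbf{homomorphism}, and an arrow in its opposite a \textbf{morphism}. A functor and its opposite share a name. An \textbf{algebra under} $A$ is an object $X$ of the coslice $A/\Alg_\P$, and $\iota_X\colon A\to X$, or just $\iota$, is its structure map.

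A \textbf{lax tangent morphism} is a functor $F$ with a distributive law $\alpha\colon F\T\Rightarrow\T F$ that commutes with the structure maps $p,z,s,l,c$; the comparison on $\T_2$ is $\alpha\times\alpha$ and the one on $\T^2$ is $\T\alpha\circ\alpha_\T$ (cf.~\cite[Definition~2.7]{CC14}). It is \textbf{strong} if $\alpha$ is invertible and $F$ preserves the pullbacks of the tangent structure. A strong tangent morphism is an \textbf{equivalence} (respectively, an \textbf{isomorphism}) \textbf{of tangent categories} when $F$ is an equivalence (respectively, an isomorphism) of categories.

\section{The points of affine schemes over an operad}
\label{sec:points}
Let $X$ be a $\P$-algebra and $W$ a commutative unital $R$-algebra. Extension of scalars makes $X\otimes W$ a $\P$-algebra:
\begin{equation}
\label{eq:scalars}
\mu(x_1\otimes w_1,\dots,x_m\otimes w_m):=\mu(x_1,\dots,x_m)\otimes w_1\cdots w_m
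\end{equation}
For $m=0$ the product is $1$. If $X$ is an algebra under $A$, so is $X\otimes W$, via $a\mapsto\iota(a)\otimes1$. We need three cases:
\begin{align*}
&X[\e]:=X\otimes R[\e]/(\e^2)\\
&X[\e_1,\e_2]:=X\otimes R[\e_1,\e_2]/(\e_1,\e_2)^2=X[\e]\times_XX[\e]\\
&X[\e][\delta]:=X\otimes R[\e,\delta]/(\e^2,\delta^2)
\end{align*}
The first is the semi-direct product $X\ltimes X$. The third is the first applied twice, and we always call the variable adjoined last $\delta$. These algebras are related by six natural homomorphisms, which we call the \textbf{substitutions}:
\begin{description}[itemsep=0pt]
\item[projection] $p\colon X[\e]\to X$, with $\e\mapsto0$;
\item[zero] $z\colon X\to X[\e]$, the inclusion;
\item[sum] $s\colon X[\e_1,\e_2]\to X[\e]$, with $\e_1,\e_2\mapsto\e$;
\item[vertical lift] $l\colon X[\e]\to X[\e][\delta]$, with $\e\mapsto\e\delta$;
\item[canonical flip] $c\colon X[\e][\delta]\to X[\e][\delta]$, which exchanges $\e$ and $\delta$;
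\item[negation] $n\colon X[\e]\to X[\e]$, with $\e\mapsto-\e$.
\end{description}

Let $\CC$ be either $\Alg_\P$ or $A/\Alg_\P$. For $E,X\in\CC$, the set of \textbf{$X$-points} of $E$ is $E(X):=\CC(E,X)$. By the Yoneda lemma, a morphism $E\to E'$ of $\CC^\op$ is the same as a family of maps $E(X)\to E'(X)$ natural in $X$. Moreover, the points of a pullback in $\CC^\op$ form the pullback of the sets of points.

\begin{definition}
\label{def:dual}
A tangent structure on $\CC^\op$ is \textbf{computed by dual numbers} if it comes with bijections $(\T E)(X)\cong E(X[\e])$, natural in $E$ and $X$, such that each of $p,z,s,l,c,n$ acts on points by postcomposition with the substitution of the same name. For $s$, $l$ and $c$ this refers to the induced bijections:
\begin{align*}
&(\T_2E)(X)\cong E(X[\e])\times_{E(X)}E(X[\e])\cong E(X[\e_1,\e_2])\\
&(\T^2E)(X)\cong(\T E)(X[\e])\cong E(X[\e][\delta])
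\end{align*}
\end{definition}

The tangent bundle functor $\T$ of $\Geom(\P)$ is defined as the left adjoint of $X\mapsto X[\e]$ on $\Alg_\P$, and its structure maps as the mates of the substitutions~\cite[Theorem~4.4.4]{ILL}. In other words, \emph{$\Geom(\P)$ is computed by dual numbers by definition}. Since $\Alg_\P^\op$ is complete and $\T$ is a right adjoint on it, all pullbacks exist and are preserved by the powers of $\T$. We therefore omit conditions of this type from the definitions recalled below.

In the situation of Definition~\ref{def:dual}, the identity of $\T E$ corresponds to a homomorphism $E\to(\T E)[\e]$, which we write as $e\mapsto e+\e\,\dd e$. By naturality, any $h\in(\T E)(X)$ corresponds to $e\mapsto h(e)+\e h(\dd e)$. Hence a homomorphism out of $\T E$ is determined by its values on the elements $e$ and $\dd e$.

\subsection{The tangent morphism of a left adjoint}
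The next lemma compares the tangent structures in both theorems.

\begin{lemma}
\label{lem:transport}
Let $\CC$ and $\CC'$ be categories as above, possibly for different operads, whose opposites carry tangent structures computed by dual numbers. Let $U\colon\CC'\to\CC$ be a functor that leaves underlying $R$-modules and maps unchanged and satisfies $U(X\otimes W)=UX\otimes W$ for all $X$ and $W$. Then a left adjoint $F$ of $U$ is a strong tangent morphism $\CC^\op\to\CC'^{\op}$, whose distributive law $\alpha$ is given on points by:
\begin{equation}
\label{eq:alpha}
(F\T E)(X)\cong(\T E)(UX)\cong E(UX[\e])\cong(FE)(X[\e])\cong(\T FE)(X)
\end{equation}
\end{lemma}
\begin{proof}
These bijections are natural in $E$ and $X$, so they define a natural isomorphism $\alpha$. On opposite categories $F$ is a right adjoint, so it preserves pullbacks.

Under~\eqref{eq:alpha}, both $Fp$ and $p_F$ become postcomposition with $p$ on $E(UX[\e])$. For $Fp$ this is Definition~\ref{def:dual} in $\CC$. For $p_F$ it is Definition~\ref{def:dual} in $\CC'$, together with the naturality of $(FE)(Y)\cong E(UY)$ in $Y$ and the equality $Up=p$.

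Applying~\eqref{eq:alpha} to each factor, $\alpha\times\alpha$ becomes the identity of $E(UX[\e_1,\e_2])$. Applying it twice in succession, $\T\alpha\circ\alpha_\T$ becomes the identity of $E(UX[\e][\delta])$. The argument given for $p$ now applies to each $t\in\{z,s,l,c,n\}$: since $Ut=t$, both $Ft$ and $t_F$ become postcomposition with $t$.
\end{proof}

\section{The slice tangent category in terms of points}
\label{sec:slice}
We recall the \textbf{slice tangent category} $\Geom(\P)/A$ (cf.~\cite{Ros} and~\cite[Section~5]{CC18}). Its underlying category is $(A/\Alg_\P)^\op$. The tangent bundle $\TA E$ of an object $q\colon E\to A$ is the pullback:
\begin{equation*}
\begin{tikzcd}
\TA E \arrow[r,"v"] \arrow[d] & \T E \arrow[d,"\T q"]\\
A \arrow[r,"z"'] & \T A
\end{tikzcd}
\end{equation*}
The morphism $v$ is monic because $z$ is. The action of $\TA$ on morphisms and the structure maps of the slice are the restrictions of those of $\Geom(\P)$ along the monomorphisms $v$, $v\times v$ and $\T v\circ v$.

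From now on, points are taken in $A/\Alg_\P$. Thus $X$ is an algebra under $A$, and $E(X)$ is the set of homomorphisms $h\colon E\to X$ with $h\iota_E=\iota_X$, that is, the fibre of $q$ over the point $\iota_X$ of $A$.

\begin{lemma}
\label{lem:slice}
The tangent structure of $\Geom(\P)/A$ is computed by dual numbers.
\end{lemma}
\begin{proof}
The morphism $\T q$ sends a homomorphism $t\colon E\to X[\e]$ to $t\iota_E$, and $z$ sends $\iota_X$ to $z\iota_X=\iota_{X[\e]}$. So $v$ identifies $(\TA E)(X)$, naturally in $E$ and $X$, with:
\begin{equation*}
\{t\in\Alg_\P(E,X[\e])\mid t\iota_E=\iota_{X[\e]}\}=E(X[\e])
\end{equation*}
Consequently $v\times v$ and $\T v\circ v$ are the inclusions $E(Y)\subseteq\Alg_\P(E,Y)$ for $Y=X[\e_1,\e_2]$ and $Y=X[\e][\delta]$. The structure maps of $\Geom(\P)$ act by postcomposition with the substitutions, hence so do their restrictions to these subsets.
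\end{proof}

\section{The enveloping operad and the modules of an affine scheme}
We now apply Lemmas~\ref{lem:transport} and~\ref{lem:slice} twice: first to compare algebras under $A$ with $\PA$-algebras, and then to compare them with $A$-modules.

\subsection{The affine schemes of the enveloping operad}
\label{sec:enveloping}
The \textbf{enveloping operad} $\PA$ is the universal operad with a map of operads $\P\to\PA$ and a homomorphism of $\P$-algebras $A\to\PA(0)$ (cf.~\cite[Section~1]{BM}). It is thus obtained from $\P$ by adjoining constants $[a]$, depending $R$-linearly on $a\in A$, subject to:
\begin{equation*}
\mu([a_1],\dots,[a_m])=[\mu(a_1,\dots,a_m)]
\end{equation*}
An action of $\PA$ on $X$ is therefore an action of $\P$ together with a homomorphism $\iota\colon A\to X$, namely $a\mapsto[a]_X$. A linear map preserves the action exactly when it preserves these data. This is the usual isomorphism of categories~\cite[Lemma~1.7]{BM}:
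\begin{equation*}
\Phi\colon\Alg_{\PA}\to A/\Alg_\P
\end{equation*}

To state naturality, consider a \textbf{morphism of operadic pairs} $(\P;A)\to(\Q;B)$. It consists of a map of operads $f\colon\P\to\Q$ and a homomorphism $\varphi\colon A\to f^*B$, where $f^*$ denotes restriction along $f$. It induces the vertical lax tangent morphisms of the square:
\begin{equation}
\label{eq:natural}
\begin{tikzcd}
\Geom(\Q^{(B)}) \arrow[r,"\Phi"] \arrow[d] & \Geom(\Q)/B \arrow[d]\\
\Geom(\PA) \arrow[r,"\Phi"'] & \Geom(\P)/A
\end{tikzcd}
\end{equation}
These are defined in~\cite{Lan} as follows. Restriction along a map of operads has as its distributive law the homomorphism $e\mapsto e$, $\dd e\mapsto\dd e$. The left side of the square is restriction along $\mu\mapsto f(\mu)$, $[a]\mapsto[\varphi(a)]$. The right side sends $(E,\iota)$ to $(f^*E,\iota\varphi)$, and its distributive law is that of $f^*$ restricted along $v$.

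\begin{theorem}
\label{thm:enveloping}
For every operad $\P$ and every $\P$-algebra $A$, the functor $\Phi$ is an isomorphism of tangent categories:
\begin{equation*}
\Geom(\PA)\cong\Geom(\P)/A
\end{equation*}
It is natural in $(\P;A)$: every square~\eqref{eq:natural} of lax tangent morphisms commutes.
\end{theorem}
\begin{proof}
Let $X$ be a $\PA$-algebra. By~\eqref{eq:scalars}, the operations of $\P$ act on $X\otimes W$ as they do on $\Phi X\otimes W$, and the constant $[a]$ takes the value $\iota(a)\otimes1$. So $\Phi$ commutes with $-\otimes W$, and hence so does $\Phi^{-1}$. By Lemma~\ref{lem:slice} we may apply Lemma~\ref{lem:transport} to $\Phi\dashv\Phi^{-1}$, which proves the first claim.

Both composites in~\eqref{eq:natural} send $E$ to its underlying $\P$-algebra with the structure map $a\mapsto[\varphi(a)]_E$, and both leave underlying maps unchanged. Read as a homomorphism, each of the four distributive laws sends $e$ to $e$ and $\dd e$ to $\dd e$. For $\Phi$, this is~\eqref{eq:alpha} evaluated at the identity point. For the left side it is the definition. For the right side it holds because $v$, being the inclusion on points, also sends $e$ to $e$ and $\dd e$ to $\dd e$. The two composite laws thus agree on all $e$ and $\dd e$, so they are equal.
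\end{proof}

\begin{corollary}
The vector fields on $B$ in $\Geom(\PA)$ correspond bijectively to the $\P$-algebra derivations $\partial\colon B\to B$ with $\partial\iota=0$.
\end{corollary}
\begin{proof}
A section of the projection is a point $t\in B(B[\e])$ with $pt=\id$. Such a map has the form $\id+\e\partial$, and it is a homomorphism under $A$ exactly when $\partial$ is a derivation with $\partial\iota=0$.
\end{proof}

\subsection{The classification of differential bundles}
\label{sec:bundles}
We work with the original definition~\cite[Definition~2.3]{CC18}. A \textbf{differential bundle} over $A$ is a commutative monoid $q\colon E\to A$ in the slice, with sum $\sigma$ and zero $\zeta$, together with a lift $\lambda\colon E\to\T E$, subject to four axioms:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $(\lambda,z)$ is a morphism of additive bundles from $q$ to $\T q$;
\item $(\lambda,\zeta)$ is a morphism of additive bundles from $q$ to $p\colon\T E\to E$;
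\item $\T\sigma\circ\langle\lambda\pi_1,z\pi_2\rangle$ exhibits $E\times_AE$ as the pullback of $\T q$ along $z$;
\item $\T\lambda\circ\lambda=l\circ\lambda$.
\end{enumerate}
A morphism over $A$ is \textbf{linear} if it commutes with the lifts.

Let us read this on points. The monoid structure is a commutative monoid structure $(\boxplus,o)$ on each set $E(X)$, preserved by postcomposition with homomorphisms under $A$, such as $p$ and $z$. The equation $\T q\circ\lambda=z\circ q$, which is part of (i), says that $\lambda$ factors through $\TA E$. By Lemma~\ref{lem:slice}, the lift is then a natural map $\lambda\colon E(X)\to E(X[\e])$. On $X$-points, $\T\sigma$ and $\T\lambda$ act as $\sigma$ and $\lambda$ do on $X[\e]$-points. So the four axioms become, in the same order:
\begin{enumerate}[label=(B\arabic*),itemsep=0pt]
\item $\lambda(h\boxplus k)=\lambda(h)\boxplus\lambda(k)$ and $\lambda(o)=o$;
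\item $p\lambda(h)=o$, $\lambda(h\boxplus k)=s\langle\lambda(h),\lambda(k)\rangle$ and $\lambda(o)=zo$;
\item $(h,k)\mapsto\lambda(h)\boxplus zk$ is a bijection $E(X)\times E(X)\to E(X[\e])$;
\item $\lambda(\lambda(h))=l\lambda(h)$ in $E(X[\e][\delta])$.
\end{enumerate}

Next we recall modules (cf.~\cite[Section~12.3]{LV}). An \textbf{$A$-module} is an $R$-module $M$ with multilinear operations $\mu(a_1,\dots,x,\dots,a_m)\in M$, in which one argument $x$ lies in $M$ and the others in $A$, satisfying the usual unit, associativity and equivariance laws. An algebra under $A$ is an $A$-module through $\iota$. This defines a forgetful functor $U\colon A/\Alg_\P\to\Mod_A$, which commutes with $-\otimes W$ because $A$ acts on $X\otimes W$ through the first factor. In particular, $X[\e]=X\oplus\e X$ as $A$-modules. The functor $U$ has a left adjoint $\Free_A$, built by generators and relations, of which we only use the universal property:
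\begin{equation}
\label{eq:free}
(\Free_AM)(X)\cong\Hom_A(M,X)
\end{equation}
The semi-direct product $A\ltimes M$ is the algebra under $A$ on $A\oplus M$ with $\iota(a)=(a,0)$ and:
\begin{equation*}
\mu\big((a_1,x_1),\dots,(a_m,x_m)\big):=\Big(\mu(a_1,\dots,a_m),\sum_{j=1}^m\mu(a_1,\dots,x_j,\dots,a_m)\Big)
\end{equation*}
Comparing this with~\eqref{eq:scalars}, we see that each $f\in\Hom_A(M,X)$ gives a homomorphism under $A$:
\begin{equation*}
f^\sharp\colon A\ltimes M\to X[\e],\qquad(a,x)\mapsto\iota(a)+\e f(x)
\end{equation*}

\begin{lemma}
\label{lem:free}
For an $A$-module $M$, the pointwise sum on $\Hom_A(M,X)$ and the lift $\lambda(f):=\e f$ make $\Free_AM$ a differential bundle over $A$. This defines a functor $\Free_A\colon\Mod_A^\op\to\DBnd(\P;A)$.
\end{lemma}
\begin{proof}
The sum and the lift are natural in $X$. Axiom (B1) says that $f\mapsto\e f$ is additive. Axiom (B2) says that $p(\e f)=0$, $\e(f+g)=s(\e_1f+\e_2g)$ and $\e0=0$. Axiom (B3) says that an $A$-linear map $M\to X\oplus\e X$ is uniquely of the form $\e f+g$. Axiom (B4) says that $\delta\e f=l(\e f)$. All of these hold. For an $A$-linear map $u$, the morphism $\Free_Au$ acts on points by $f\mapsto fu$, which commutes with multiplication by $\e$.
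\end{proof}

To go back from bundles to modules, we evaluate the lift at the identity.

\begin{lemma}
\label{lem:D}
Let $E$ be a differential bundle over $A$, and regard its zero as a homomorphism $\zeta\colon E\to A$, so that $o=\iota\zeta$. There is a unique $A$-linear map $D\colon E\to E$ such that, for all $h\in E(X)$:
\begin{equation}
\label{eq:D}
\lambda(h)=\iota\zeta+\e\,hD
\end{equation}
Writing $M_E$ for the submodule $D(E)$, the map $(\zeta,D)\colon E\to A\ltimes M_E$ is a homomorphism under $A$.
\end{lemma}
\begin{proof}
By (B2), $\lambda(\id_E)=\iota\zeta+\e D$ for a unique $R$-linear map $D$. Naturality of $\lambda$ along $h$ gives~\eqref{eq:D}. Since $\lambda(\id_E)$ is a homomorphism under $A$, we have:
\begin{equation*}
D\iota=0,\qquad D\mu(e_1,\dots,e_m)=\sum_{j=1}^m\mu(\iota\zeta e_1,\dots,De_j,\dots,\iota\zeta e_m)
\end{equation*}
Taking all arguments but one in $\iota(A)$ and using $\zeta\iota=\id$ shows that $D$ is $A$-linear. So $M_E$ is a submodule, and the same two equations say that $(\zeta,D)$ is a homomorphism under $A$.
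\end{proof}

\begin{proposition}
\label{prop:essential}
For every differential bundle $E$ over $A$, the restriction maps $\rho\colon E(X)\to\Hom_A(M_E,X)$ form an isomorphism of differential bundles $E\cong\Free_AM_E$.
\end{proposition}
\begin{proof}
The maps $\rho$ are natural in $X$. The restriction $\rho(h)$ determines $hD$, and hence $\lambda(h)=\lambda(h)\boxplus zo$. By (B3) it determines $h$, so $\rho$ is injective.

Given $f\in\Hom_A(M_E,X)$, consider the point:
\begin{equation*}
t:=f^\sharp\circ(\zeta,D)=\iota\zeta+\e\,fD\in E(X[\e])
\end{equation*}
By (B3), $t=\lambda(h)\boxplus zk$ for some $h$ and $k$. Applying $p$ gives $o=o\boxplus k=k$, so $t=\lambda(h)$. Thus $fD=hD$, that is, $f=\rho(h)$. So $\rho$ is surjective.

Finally, substitute~\eqref{eq:D} into the axioms. The coefficients of $\e$ in (B2) give $(h\boxplus k)D=hD+kD$ and $oD=0$. The coefficients of $\delta$ in (B4) give $\lambda(h)D=\e\,hD$. Since $M_E$ is the image of $D$, these equations say that $\rho$ preserves the sum, the zero and the lift.
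\end{proof}

\begin{proposition}
\label{prop:faithful}
The functor $\Free_A\colon\Mod_A^\op\to\DBnd(\P;A)$ is fully faithful.
\end{proposition}
\begin{proof}
Let $E=\Free_AM$, with unit $\eta\colon M\to E$. By~\eqref{eq:free}, the $A$-linear map $x\mapsto(0,x)$ extends to a homomorphism $(r_0,r)\colon E\to A\ltimes M$ under $A$, so that $r\eta=\id_M$. The point $\eta^\sharp\circ(r_0,r)=\iota r_0+\e\,\eta r$ restricts along $\eta$ to $\e\eta$. It is therefore $\lambda(\id_E)$, and so $D=\eta r$. As $r\eta=\id_M$, the unit $\eta$ is an isomorphism from $M$ onto $M_E$.

Now let $E'=\Free_AN$, with unit $\eta'$, and let the homomorphism $\psi\colon E\to E'$ represent a linear morphism. It acts on points by $h\mapsto h\psi$, so linearity at $h=\id_{E'}$ reads $\lambda(\psi)=\lambda'(\id_{E'})\psi$. By~\eqref{eq:D}, this gives $\psi D=D'\psi$, so $\psi$ maps $M_E$ into $M_{E'}$. Hence $\psi\eta=\eta'u$ for a unique $A$-linear map $u\colon M\to N$. Equivalently, $\psi=\Free_Au$ for a unique $u$.
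\end{proof}

It remains to compare the tangent structures, which we now recall. The one on $\DBnd(\P;A)$ is inherited from the slice (cf.~\cite[Section~5]{CC18}). The tangent bundle of $E$ is $\TA E$, with sum $\TA\sigma$, zero $\TA\zeta$ and lift $c\circ\TA\lambda$, and the structure maps are those of $\Geom(\P)/A$.

On the other side, $A$-modules are the left modules over the enveloping algebra of $A$~\cite[Section~1]{BM}. Equivalently, they are the algebras of the operad $A^\bullet$ which consists of that algebra in arity one. The tangent category $\Mod_A^\op$ is $\Geom(A^\bullet)$. Its tangent bundle is $\T M=M\oplus M$, and a point $(f_0,f_1)\colon M\oplus M\to N$ corresponds to $f_0+\e f_1\colon M\to N[\e]$.

\begin{theorem}
\label{thm:bundles}
For every operad $\P$ and every $\P$-algebra $A$, the functor $\Free_A$ is an equivalence of tangent categories:
\begin{equation*}
\Mod_A^\op=\Geom(A^\bullet)\simeq\DBnd(\P;A)
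\end{equation*}
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:essential} and~\ref{prop:faithful}, it is an equivalence of categories. By Lemmas~\ref{lem:transport} and~\ref{lem:slice}, applied to $\Free_A\dashv U$, it is a strong tangent morphism $\Geom(A^\bullet)\to\Geom(\P)/A$. Since $\DBnd(\P;A)$ has the same structure maps as the slice, we only have to check that the distributive law $\alpha\colon\Free_A(M\oplus M)\to\TA\Free_AM$ is linear.

On $X$-points, $\alpha(f_0,f_1)=f_0+\e f_1$. On $X[\e]$-points, it is given by the same formula with $\delta$ in place of $\e$. The lift of the source is $(f_0,f_1)\mapsto(\e f_0,\e f_1)$ and the lift of the target is $f\mapsto c(\delta f)$. They correspond under $\alpha$:
\begin{equation*}
\alpha(\e f_0,\e f_1)=\e f_0+\delta\e f_1=c(\delta f_0+\delta\e f_1)=c\big(\delta\,\alpha(f_0,f_1)\big)
\end{equation*}
So $\alpha$ is a linear isomorphism, as required.
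\end{proof}

\begin{example}
For the commutative operad, $\Free_AM$ is the symmetric algebra of $M$ over $A$, and Theorem~\ref{thm:bundles} gives the classification over affine schemes of~\cite{CL}. For any $\P$ and the initial algebra $A=\P(0)$, the $A$-modules are the left $\P(1)$-modules, and the differential bundles over $A$ are the differential objects~\cite[Proposition~3.4]{CC18}. So \cite[Theorem~4.6.8]{ILL}, an input to the original proof, is recovered as a special case.
\end{example}

\section{Conclusion}
\label{sec:conclusion}
Both of Lanfranchi's theorems follow from the formula $(\TA E)(X)=E(X[\e])$:
\begin{description}
\item[Theorem~\ref{thm:enveloping}] A $\PA$-algebra and the corresponding algebra under $A$ have the same algebra of dual numbers. Hence $\Geom(\PA)$ and $\Geom(\P)/A$ are isomorphic tangent categories, naturally in $(\P;A)$.
\item[Theorem~\ref{thm:bundles}] The points of a differential bundle are the $A$-linear maps out of the image of $D$, and its lift is multiplication by $\e$. Hence $\DBnd(\P;A)$ and $\Mod_A^\op$ are equivalent tangent categories.
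\end{description}

\subsection{Future work}
We leave two questions open.
\begin{enumerate}[label=(\roman*)]
\item Section~\ref{sec:bundles} uses little about operads beyond free algebras on modules and semi-direct products. Does the argument carry over to other algebraic theories, for instance to Reid's tangent structure on the opposite of the category of $C^\infty$-rings~\cite{Rei}?
\item The classification of connections on operadic affine schemes is proposed in~\cite{Lan}. Can it also be read off on points, starting from the description of $\Free_AM$ in Lemma~\ref{lem:free}?
\end{enumerate}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}
\bibitem{BM} C.~Berger and I.~Moerdijk. On the derived category of an algebra over an operad. \emph{Georgian Math. J.} 16 (2009), 13--28.
\bibitem{Chi} M.~Ching. A characterization of differential bundles in tangent categories. arXiv:2407.06515 (2024).
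\bibitem{CC14} J.~R.~B.~Cockett and G.~S.~H.~Cruttwell. Differential structure, tangent structure, and SDG. \emph{Appl. Categ. Structures} 22 (2014), 331--417.
\bibitem{CC18} J.~R.~B.~Cockett and G.~S.~H.~Cruttwell. Differential bundles and fibrations for tangent categories. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 59 (2018), 10--92. arXiv:1606.08379.
\bibitem{CL} G.~S.~H.~Cruttwell and J.-S.~P.~Lemay. Differential bundles in commutative algebra and algebraic geometry. \emph{Theory Appl. Categ.} 39 (2023). arXiv:2301.05542.
\bibitem{DG} M.~Demazure and P.~Gabriel. \emph{Groupes alg\'ebriques, Tome I}. Masson and North-Holland, 1970.
\bibitem{Gar} R.~Garner. An embedding theorem for tangent categories. \emph{Adv. Math.} 323 (2018), 668--687.
\bibitem{ILL} S.~Ikonicoff, M.~Lanfranchi and J.-S.~P.~Lemay. The Rosick\'y tangent categories of algebras over an operad. \emph{Higher Structures} 8(2) (2024), 332--385. Numbering as in arXiv:2303.05434.
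\bibitem{Lan} M.~Lanfranchi. The differential bundles of the geometric tangent category of an operad. arXiv:2310.18174 (2023).
\bibitem{Leu} P.~Leung. Classifying tangent structures using Weil algebras. \emph{Theory Appl. Categ.} 32 (2017), 286--337.
\bibitem{LV} J.-L.~Loday and B.~Vallette. \emph{Algebraic Operads}. Springer, 2012.
\bibitem{Mac} B.~MacAdam. Vector bundles and differential bundles in the category of smooth manifolds. \emph{Appl. Categ. Structures} 29 (2021), 285--310. arXiv:2007.11708.
\bibitem{Rei} I.~Reid. Tangent structures in $C^\infty$-algebraic geometry. arXiv:2612.30907 (2026).
\bibitem{Ros} J.~Rosick\'y. Abstract tangent functors. \emph{Diagrammes} 12 (1984), JR1--JR11.
\end{thebibliography}

\end{document}
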